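\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bb}{\bar{\mathfrak{b}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\Sp}{sp}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\wt}{wt}
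\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title{Minimal extensions and spectra of bi-Whittaker $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bessel distributions on a reductive group satisfy a bi-Whittaker analogue of
the Harish-Chandra system. W.-W.~Li asked whether this system is the minimal
extension of its restriction to the open Bruhat cell, and whether a nonzero
admissible bi-Whittaker module always has nonzero completion for the Kazhdan
filtration. He proved both statements for infinitesimal characters with
trivial stabilizer in the extended affine Weyl group. We prove them for all
infinitesimal characters.

The first statement is a special case of an uncertainty principle: on a
bi-Whittaker $D$-module supported off the open cell, the spectrum of the
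center of the enveloping algebra is ruled by lines parallel to roots. For
$SL_n$ we show that the least possible dimension of this spectrum is
$\lceil n/2\rceil$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Main results}

The ground field is $\C$. Fix a connected reductive group $G$ and a Borel
subgroup $B=TN$, with Weyl group $W$ and character lattice
$\X\subset\ft^*$. Let $Z$ be the center of the enveloping algebra $U$ of
$\g$. We identify $Z$ with $\C[\ft^*]^W$ in such a way that $z\in Z$ acts on
the Verma module of highest weight $x-\rho$ by the scalar $z(x)$.

\subsection{The bi-Whittaker Harish-Chandra system}
The action $(a,b):g\mapsto agb^{-1}$ of $G\times G$ on $G$ gives two
commuting homomorphisms $\ell,r:U\to D(G)$ to the algebra of differential
operators. We let $Z$ act on $D(G)$-modules through $r$. Choose a
nondegenerate character $\psi$ of $\n$ and put
$\n^\psi=\{e-\psi(e)\mid e\in\n\}$. A $D(G)$-module, resp.\ a vector in a
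$D(G)$-module, is called \emph{bi-Whittaker} if $\ell(\n^\psi)$ and
$r(\n^\psi)$ act on it locally nilpotently, resp.\ by zero. The bi-Whittaker
vectors form a module over the algebra
\[
\WW=\big(D(G)\big/(D(G)\ell(\n^\psi)+D(G)r(\n^\psi))\big)^{N\times N}.
\]
Taking bi-Whittaker vectors is an equivalence from bi-Whittaker
$D(G)$-modules to $\WW$-modules, see \cite{Gi}, \cite{Li}. We write
$M\mapsto M^\natural$ for the inverse equivalence, so that $M$ is a
generating subspace of $M^\natural$.

Following Li \cite{Li}, call a $\WW$-module \emph{admissible} if it is
finitely generated and $Z$ acts on it locally finitely. The basic example is
$\GG_\nu=\WW/\WW\mathfrak m_\nu$, where $\mathfrak m_\nu\subset Z$ is the
maximal ideal of a point $\nu\in\ft^*$. The $D$-module $\GG_\nu^\natural$ is
the system of equations satisfied by Bessel distributions with infinitesimal
character $\nu$.

Hotta and Kashiwara \cite{HK} proved that the analogous system for invariant
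eigendistributions on $\g$ is a minimal extension from the regular
semisimple locus. In the bi-Whittaker setting that locus is replaced by the
open Bruhat cell $\jmath:G^\circ\hookrightarrow G$. We say that a
$D(G)$-module $\M$ is \emph{supported on the boundary} if $\jmath^*\M=0$.
Li asked whether $\GG_\nu^\natural$, and more generally $M^\natural$ for
admissible $M$, is a minimal extension from $G^\circ$
\cite[\S\S1.1--1.2]{Li}. He proved this when the infinitesimal characters
involved have trivial stabilizer in $W\ltimes\X$. Unless $G$ is a torus, that
condition excludes all integral infinitesimal characters.

The following theorem, proved in Section \ref{pf min}, answers the question
in general.

\begin{Theorem}\label{min}
{\sf(i)} Let $M$ be an admissible $\WW$-module. No nonzero subquotient of
$M^\natural$ is supported on the boundary. The module $\jmath^*M^\natural$ is
a flat connection of finite rank, and
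\[
M^\natural\cong \jmath_{!*}\,\jmath^*M^\natural .
\]

{\sf(ii)} The functor $M\mapsto\jmath^*M^\natural$ is fully faithful on
admissible modules. It induces a bijection between the submodules of $M$ and
those of $\jmath^*M^\natural$.
\end{Theorem}

\subsection{Completion of admissible modules}
The algebra $\WW$ carries the Kazhdan filtration $F_\bullet\WW$, recalled in
Section \ref{kazh}. This filtration is in general unbounded below, and a
nonzero finitely generated module $M$ with a good filtration may have
$\gr M=0$. Equivalently, its completion
$\widehat M=\varprojlim M/F_nM$ may vanish. For this reason the microlocal
results of \cite{Li} for arbitrary infinitesimal characters hold only after
completion. Li asked whether such vanishing can be ruled out for all
admissible modules \cite[\S1.2]{Li}. In Section \ref{pf sep} we prove

\begin{Theorem}\label{sep}
Every good filtration on an admissible $\WW$-module $M$ satisfies
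$\bigcap_nF_nM=0$. Thus the map $M\to\widehat M$ is injective, and $\gr M=0$
only if $M=0$.
\end{Theorem}

\begin{Corollary}\label{simple}
Let $G$ be semisimple of adjoint type. For every $\nu\in\ft^*$ the module
$\GG_\nu$ is simple and the connection $\jmath^*\GG_\nu^\natural$ is
irreducible.
\end{Corollary}

\subsection{An uncertainty principle}
Admissibility is much more than is needed to exclude subquotients supported
on the boundary. Given an element $m$ of a $Z$-module, define its
\emph{spectrum} $\Sp(m)\subseteq\ft^*$ as the zero set of its annihilator in
$Z$. This is a closed $W$-stable subset. For an irreducible closed subset
$Y\subseteq\ft^*$ put
\[
\Lambda_Y=\{\eta\in\X\mid Y+\eta=Y\}.
\]

For dominant $\lambda\in\X$, let $V_\lambda$ be the irreducible
representation with highest weight $\lambda$, and let $v$, resp.\ $v^*$, be a
highest weight vector of $V_\lambda$, resp.\ $V_\lambda^*$. The
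\emph{generalized minor}
\[
\Delta_\lambda(g)=\langle v^*,gv\rangle
\]
is an $N\times N$-invariant function on $G$. One has
$\Delta_\lambda\Delta_{\lambda'}=\Delta_{\lambda+\lambda'}$ up to a nonzero
constant, and $G^\circ=\{\Delta_\lambda\neq0\}$ if $\lambda$ is regular.

Our main result says that a module with small support in $G$ has a large
spectrum. It involves no finiteness assumption, and it is proved in Section
\ref{pf unc}.

\begin{Theorem}\label{unc}
Let $M$ be a $\WW$-module such that $M^\natural$ is supported on
$\{\Delta_\lambda=0\}$. Let $0\ne m\in M$ and let $Y$ be an irreducible
component of $\Sp(m)$. Then:

{\sf(i)} Every homomorphism $\xi:\X\to\R$ that vanishes on $\Lambda_Y$
attains its maximum on the set $W\lambda$ at two or more points.

{\sf(ii)} There is a root $\alpha$ such that $Y+\C\alpha=Y$.
\end{Theorem}

\begin{Corollary}\label{lines}
Let $\fa\subseteq Z$ be an ideal whose zero set in $\ft^*$ contains no affine
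line parallel to a root.

{\sf(i)} If a $\WW$-module $M$ is generated by vectors killed by $\fa$, then
no nonzero subquotient of $M^\natural$ is supported on the boundary.

{\sf(ii)} Let $u$ be a distribution on an open subset $O$ of a real form of
$G$ which is killed by $\ell(\n^\psi)$, $r(\n^\psi)$ and $\fa$. If $u$
vanishes on $O\cap G^\circ$, then $u=0$.
\end{Corollary}

In type $A$, Theorem \ref{unc} gives the optimal bound on the dimension of
the spectrum.

\begin{Theorem}\label{sln}
Let $G=SL_n$ with $n\ge2$.

{\sf(i)} Both conclusions of Corollary \ref{lines} hold for every ideal
$\fa$ with $\dim Z/\fa<n/2$.

{\sf(ii)} There are an ideal $\fa$ with $\dim Z/\fa=\lceil n/2\rceil$ and a
nonzero quotient $M$ of $\WW/\WW\fa$ such that $M^\natural$ is supported on
the boundary.
\end{Theorem}

We do not determine the optimal bound in the other types.

\begin{Remark}[Relation to earlier work]
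For $Z$-eigendistributions, the uniqueness statement in Corollary
\ref{lines}(ii) goes back to Shalika \cite{Sh}. It has been extended to
spherical spaces in \cite{AG}, \cite{Lu}. Shalika's argument compares orders
of derivatives transversal to a Bruhat cell by means of the Casimir element.
It can be adapted to $D$-modules on which that element acts locally
finitely, which is another route to the first assertion of Theorem
\ref{min}(i). Theorems \ref{unc} and \ref{sln} assume no Casimir equation.

Lonergan \cite{Lo} and Ginzburg \cite{Gi} describe $\WW$-modules as
$W\ltimes\X$-equivariant sheaves on $\ft^*$ with a descent condition. As Li
points out in the case that he treats, this description offers a different
approach to the simplicity of $\GG_\nu$. We use Ginzburg's realization of
$\WW$ by difference operators only for Theorem \ref{sln}(ii).
\end{Remark}

\subsection{Outline}
Section \ref{sec tensor} concerns the tensor product of a Whittaker
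$\g$-module with a finite dimensional representation. In Section
\ref{sec minors} we apply its results twice, to right and to left
translations, in order to locate a point in the spectrum of
$\Delta_\lambda m$. This gives Theorem \ref{unc}. Section \ref{sec adm}
treats admissible modules, and Section \ref{sec sln} treats $SL_n$.

\section{Whittaker vectors in tensor products}\label{sec tensor}

\subsection{Conventions}
The roots of $\n$ are positive, and $\bb=\ft\oplus\bar\n$ is the opposite
Borel subalgebra. For $x\in\ft^*$ we write $\C_x$, resp.\ $\C_{[x]}$, for the
corresponding one-dimensional module over $\bb$, resp.\ over $Z$. The set of
weights of a finite dimensional representation $V$ of $G$ is denoted by
$\wt(V)$.

A $\g$-module $\PP$ is called \emph{Whittaker} if $\n^\psi$ acts on it locally
nilpotently. Let $\Wh\PP$ be the space of its \emph{Whittaker vectors}, that
is, of vectors killed by $\n^\psi$. By the theorem of Kostant and Skryabin
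\cite{K2}, \cite{Sk}, the functor $\Wh$ is an equivalence from Whittaker
modules to $Z$-modules, with inverse $(U/U\n^\psi)\otimes_Z(-)$. In
particular, $\Wh$ preserves finite generation, and $\Wh(Um)=Zm$ for every
Whittaker vector $m$.

\subsection{Fibers of Whittaker modules}
The following fact is standard. It is a pointwise form of the description of
the Miura bimodule in \cite{Gi} and \cite{GG}.

\begin{Lemma}\label{fiber}
For a Whittaker module $\PP$ and $x\in\ft^*$, restriction to Whittaker
vectors is an isomorphism
\[
\Hom_{\bb}(\PP,\C_{x-\rho})\ \xrightarrow{\ \sim\ }\
\Hom_Z(\Wh\PP,\C_{[x]}).
\]
If $\PP$ is finitely generated and these spaces vanish, then $\PP$ is killed
by some $z\in Z$ with $z(x)\ne0$.
\end{Lemma}

\begin{proof}
The module $U/U\n^\psi$ is free of rank one over $U(\bb)$, so the space
$\Hom_{\bb}(U/U\n^\psi,\C_{x-\rho})$ is one-dimensional. Any $z\in Z$ is
congruent modulo $\bar\n U$ to an element of $U(\ft)$ whose value at $x-\rho$
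is $z(x)$. Hence this space is isomorphic to $\C_{[x]}$ as a $Z$-module. The
first assertion follows from $\PP=(U/U\n^\psi)\otimes_Z\Wh\PP$ by adjunction.
For the second, Nakayama's lemma gives $z$ with $z(x)\neq0$ that kills
$\Wh\PP$, and $\Wh\PP$ generates $\PP$.
\end{proof}

\subsection{The highest weight vector in a tensor product}
If $m$ is a Whittaker vector and $V$ is a finite dimensional representation,
then $V\otimes Um$ is a Whittaker module, generated by the finite dimensional
subspace $V\otimes m$. If $v\in V$ is killed by $\n$, then $v\otimes m$ is a
Whittaker vector.

Given a $W$-stable subset $S\subseteq\ft^*$, we say that a point $y\in\ft^*$
is \emph{$\lambda$-extreme for $S$} if there is exactly one
$\mu\in\wt(V_\lambda)$ with $y-\mu\in S$, and this $\mu$ lies in $W\lambda$.
The set of such points is $W$-stable.

Part (i) below is a case of Kostant's theorem on tensor products \cite{K1}.

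\begin{Proposition}\label{tensor}
Let $m$ be a Whittaker vector, and let $v\in V_\lambda$ be a highest weight
vector.

{\sf(i)} For any finite dimensional representation $V$, the spectrum of each
element of $V\otimes Um$ is contained in $\Sp(m)+\wt(V)$.

{\sf(ii)} The spectrum of $v\otimes m$ contains $\Sp(m)+W\lambda$.

{\sf(iii)} If $y$ is $\lambda$-extreme for $\Sp(m)$, then there is $z\in Z$
such that
\[
z(y)\ne0\qquad\text{and}\qquad z\,(V_\lambda\otimes Um)\subseteq U(v\otimes m).
\]
\end{Proposition}

\begin{proof}
By Lemma \ref{fiber}, the space $\Hom_{\bb}(Um,\C_{x-\rho})$ vanishes for
$x\notin\Sp(m)$. For $x\in\Sp(m)$ it is spanned by a functional $\epsilon_x$
with $\epsilon_x(m)=1$. Filtering $V$ by $\bb$-submodules with
one-dimensional quotients, we obtain
\begin{equation}\label{count}
\dim\Hom_{\bb}(V\otimes Um,\C_{y-\rho})\ \le
\sum_{\mu\,:\ y-\mu\in\Sp(m)}\dim V(\mu),
\end{equation}
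where $V(\mu)$ is the weight space. Together with the second assertion of
Lemma \ref{fiber}, this proves (i).

Let $x\in\Sp(m)$. The tensor product of the projection
$V_\lambda\to V_\lambda/\bar\n V_\lambda=\C_\lambda$ with $\epsilon_x$ is a
map of $\bb$-modules
\begin{equation}\label{functional}
V_\lambda\otimes Um\longrightarrow\C_{x+\lambda-\rho}
\end{equation}
that does not vanish on $v\otimes m$. By Lemma \ref{fiber}, it follows that
$x+\lambda\in\Sp(v\otimes m)$. Since spectra are $W$-stable, this proves
(ii).

To prove (iii), we may replace $y$ by a $W$-conjugate and assume that
$y=x+\lambda$ with $x\in\Sp(m)$. The right hand side of \eqref{count} equals
one, so \eqref{functional} spans
$\Hom_{\bb}(V_\lambda\otimes Um,\C_{y-\rho})$. Therefore the quotient
$(V_\lambda\otimes Um)/U(v\otimes m)$ has no nonzero $\bb$-map to
$\C_{y-\rho}$. Now apply the second assertion of Lemma \ref{fiber} to this
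quotient.
\end{proof}

\section{Multiplication by generalized minors}\label{sec minors}

\subsection{Left and right translations}
Let $z\mapsto z^t$ be the automorphism of $Z$ induced by the antipode of $U$.
We have
\begin{equation}\label{antipode}
r(z)=\ell(z^t),\qquad z^t(x)=z(-x).
\end{equation}

For a finite dimensional representation $V$, and for $\phi\in V^*$ and
$u\in V$, put $c_{\phi,u}(g)=\langle\phi,gu\rangle$. Then
$\ell(e)c_{\phi,u}=c_{e\phi,u}$ and $r(e)c_{\phi,u}=c_{\phi,eu}$ for
$e\in\g$. Given a $D(G)$-module $\M$, consider the map
\begin{equation}\label{theta}
\Theta:V^*\otimes\M\longrightarrow\Hom_\C(V,\M),\qquad
\Theta(\phi\otimes m)(u)=c_{\phi,u}\,m .
\end{equation}
It is bijective, because the matrix of coefficients of $V$ is invertible over
$\OO(G)$. Let $\g$ act on $\M$ through $\ell$. By the Leibniz rule, $\Theta$
intertwines the diagonal action on the source with the action on the target
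that comes from $\M$ alone.

The isomorphism $\Theta$ underlies the central structure on equivariant
$D$-modules in \cite{BFO}, which is combined with Kostant--Whittaker
reduction in \cite{GG}. Here it allows us to use parts (ii) and (iii) of
Proposition \ref{tensor} on opposite sides.

\begin{Proposition}\label{key}
Let $m$ be a bi-Whittaker vector in a $D(G)$-module $\M$. If $y$ is
$\lambda$-extreme for $\Sp(m)$, then $y\in\Sp(\Delta_\lambda m)$. In
particular, $\Delta_\lambda m\ne0$.
\end{Proposition}

\begin{proof}
Suppose that $r(z_1)\Delta_\lambda m=0$ for some $z_1\in Z$ with
$z_1(y)\ne0$. The map
\begin{equation}\label{mult}
V_\lambda\otimes r(U)m\longrightarrow\M,\qquad
u\otimes m'\mapsto c_{v^*,u}\,m',
\end{equation}
is $\g$-equivariant for the action $r$, and it sends $v\otimes m$ to
$\Delta_\lambda m$. By Proposition \ref{tensor}(iii), there is $z_2\in Z$
with $z_2(y)\ne0$ such that $r(z_2)$ carries the image of \eqref{mult} into
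$r(U)\Delta_\lambda m$. Put $z=z_1z_2$. Then $z(y)\neq0$, and
\eqref{antipode} gives
\[
\ell(z^t)(c_{v^*,u}\,m)=r(z)(c_{v^*,u}\,m)=0\qquad
\text{for all }u\in V_\lambda .
\]
Thus $z^t$ kills $\Theta(v^*\otimes m)$. Since $\Theta$ is injective and
equivariant, $z^t$ kills the element $v^*\otimes m$ of
$V_\lambda^*\otimes\ell(U)m$.

For the action $\ell$, the vector $m$ is a Whittaker vector with spectrum
$-\Sp(m)$. The $W$-orbit of the highest weight of $V_\lambda^*$ is
$-W\lambda$. By Proposition \ref{tensor}(ii), the function $z^t$ vanishes on
$-(\Sp(m)+W\lambda)$. This set contains $-y$, so $z(y)=z^t(-y)=0$, a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{unc}}\label{pf unc}
The ideal $\mathfrak p\subset Z$ of functions that vanish on $Y$ is a minimal
prime over the annihilator of $m$. Hence it is the annihilator of some
element of $Zm$. Replacing $m$ by that element, we may assume that
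\[
\Sp(m)=\bigcup\nolimits_{w\in W}wY .
\]
By the assumption on the support, $\Delta_{k\lambda}m=0$ for some $k\ge1$.
Assertion (i) for $k\lambda$ is the same as for $\lambda$, so we may also
assume that $\Delta_\lambda m=0$.

Consider the set
\[
\Sigma=\{\eta\in\X\mid Y+\eta\subseteq\Sp(m)\}.
\]
It contains $0$. If $\eta\in\Sigma$, then $Y+\eta=wY$ for some $w\in W$, by
irreducibility and dimension. It follows that $\Sigma$ is a union of at most
$|W|$ cosets of $\Lambda_Y$. Therefore $\xi$ attains a maximum on $\Sigma$,
say at $\eta$.

Suppose that $\xi$ attains its maximum on $W\lambda$ at a single point $\mu$.
Every weight $\mu'\ne\mu$ of $V_\lambda$ lies in the convex hull of
$W\lambda$, so $\xi(\mu')<\xi(\mu)$ and $\eta+\mu-\mu'\notin\Sigma$. Hence the
condition $x+\eta+\mu-\mu'\in\Sp(m)$ defines a proper closed subset of $Y$.
Choose $x\in Y$ outside these finitely many subsets. Then $y=x+\eta+\mu$ is
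$\lambda$-extreme for $\Sp(m)$, and Proposition \ref{key} gives
$\Delta_\lambda m\ne0$. This contradiction proves (i).

If no root lay in $\mathbb Q\Lambda_Y$, we could choose $\xi$ that vanishes
on $\Lambda_Y$ and on no root. Such a $\xi$ has a unique maximum on
$W\lambda$, namely the highest weight for the positive system
$\{\alpha\mid\xi(\alpha)>0\}$. This is impossible by (i). Thus a nonzero
multiple of some root $\alpha$ belongs to $\Lambda_Y$. Since $Y$ is Zariski
closed, $Y+\C\alpha=Y$. \qed

\subsection{Proof of Corollary \ref{lines}}\label{pf lines}
We first record how spectra behave in a module with given generators.

\begin{Lemma}\label{translates}
Let $M$ be a $\WW$-module generated by vectors killed by an ideal
$\fa\subseteq Z$. The spectrum of any element of any subquotient of $M$ is
contained in a finite union of $\X$-translates of the zero set of $\fa$.
\end{Lemma}

\begin{proof}
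We have $D(G)=\OO(G)\,r(U)$. Hence each element of $M^\natural$ is a finite
sum of elements in the images of equivariant maps
$V\otimes r(U)m\to M^\natural$, where $m$ is one of the generators and
$V\subset\OO(G)$ is a finite dimensional subspace stable under right
translations. Apply Proposition \ref{tensor}(i), and note that spectra can
only shrink under maps of $Z$-modules.
\end{proof}

The subquotients of $M^\natural$ are the modules $L^\natural$, where $L$ is a
subquotient of $M$. Under the hypothesis of the corollary, Lemma
\ref{translates} shows that no spectrum of an element of $L$ contains a line
parallel to a root. If $L^\natural$ is supported on the boundary, then $L=0$
by Theorem \ref{unc}(ii), applied with $\lambda$ regular. This proves (i).

To prove (ii), we may shrink $O$ and assume that $u$ has finite order $k$.
For regular $\lambda$, the function $\Delta_\lambda^{k+1}$ vanishes on the
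support of $u$ together with its derivatives of order at most $k$. Hence
$\Delta_\lambda^{k+1}u=0$. Thus $D(G)u$ is a bi-Whittaker module supported on
the boundary, and it is zero by (i). \qed

\section{Admissible modules and the Kazhdan filtration}\label{sec adm}

\subsection{An estimate on the open cell}\label{kazh}
Let $\mathsf h\in\ft$ be minus the sum of the positive coroots. The
commutator with $\ell(\mathsf h)+r(\mathsf h)$ defines a $\ZZ$-grading by
\emph{weight} on $D(G)$ and on $D(G^\circ)$. On either algebra, the term
$F_n$ of the Kazhdan filtration is spanned by the operators of order at most
$k$ and weight $i$ with $2k+i\le n$. The space $F_n\WW$ consists of the
elements of $\WW$ that have a representative in $F_nD(G)$. A filtration on a
$\WW$-module $M$ is \emph{good} if
$F_nM=\sum_s(F_{n-n_s}\WW)\,m_s$ for finitely many generators $m_s$ and
integers $n_s$.

The space $F_n\OO(G^\circ)$ is the sum of the weight spaces of $\OO(G^\circ)$
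of weight at most $n$. In particular,
\begin{equation}\label{Osep}
\bigcap\nolimits_nF_n\OO(G^\circ)=0.
\end{equation}
Fix a homogeneous basis $h_1,\dots,h_{|W|}$ of $\Sym\ft=U(\ft)$ over
$(\Sym\ft)^W$.

\begin{Lemma}\label{estimate}
Let $E$ be a $Z$-stable space of bi-Whittaker vectors in a
$D(G^\circ)$-module, and put $E'=\sum_p r(h_p)E$. Then for all $n\in\ZZ$ we
have
\[
F_nD(G^\circ)\cdot E\ \subseteq\ F_n\OO(G^\circ)\cdot E' .
\]
\end{Lemma}

\begin{proof}
Let $\{a_s\}$ be the following finite list of operators: $\ell(e_\alpha)$ and
$r(e_\alpha)$ for the root vectors $e_\alpha\in\n$, and $r(z)$ for a set of
elements $z\in Z$ whose symbols are basic invariants in $(\Sym\g)^G$. Let
$k_s\ge1$ be the order of $a_s$, and let $i_s$ be its weight. Each $a_s$
preserves $E$. Moreover, $2k_s+i_s\geq0$ unless $a_s$ comes from a nonsimple
root, and in that case $a_sE=0$.

The group $N\times B$ acts simply transitively on $G^\circ$. Hence the
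quotient of $\OO(T^*G^\circ)$ by the symbols of $\ell(\n)$ and $r(\n)$ is
$\OO(G^\circ)\otimes\Sym\ft$. In this quotient the basic invariants become
their Chevalley restrictions. It follows that, modulo the ideal generated by
the symbols of the $a_s$, the algebra $\OO(T^*G^\circ)$ is spanned over
$\OO(G^\circ)$ by the $h_p$.

We show by induction on $k$ that $PE\subseteq F_{2k+i}\OO(G^\circ)\cdot E'$
for every operator $P$ of order at most $k$ and weight $i$. This is clear for
$k=0$. All the symbols above are homogeneous for both order and weight, so we
can write
\[
P=\sum\nolimits_p f_p\,r(h_p)+\sum\nolimits_s P_s\,a_s+P' .
\]
Here each $f_p$ is a function of weight $i$, the operator $P_s$ has order at
most $k-k_s$ and weight $i-i_s$, and $P'$ has order less than $k$ and weight
$i$. The first sum maps $E$ into the required space, and so does $P'$ by
induction. If $a_sE\ne0$, then $2(k-k_s)+(i-i_s)\le2k+i$, and the induction
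hypothesis applies to $P_sa_sE\subseteq P_sE$.
\end{proof}

\subsection{Proof of Theorem \ref{min}}\label{pf min}
An admissible module $M$ is generated by a finite dimensional $Z$-stable
subspace $E$. The annihilator of $E$ in $Z$ has a finite zero set, so the
first assertion of (i) follows from Corollary \ref{lines}(i).

By Lemma \ref{estimate}, the module $\jmath^*M^\natural$ is finitely
generated over $\OO(G^\circ)$. Hence it is a vector bundle with a flat
connection, see \cite[Theorem 1.4.10]{HTT}. (For $\GG_\nu^\natural$ this is
also proved in \cite{Li}.) The kernel of
$M^\natural\to\jmath_*\jmath^*M^\natural$ is supported on the boundary, so it
vanishes. Thus $M^\natural$ is a holonomic extension of
$\jmath^*M^\natural$ with no nonzero submodule or quotient supported on the
boundary. This property characterizes the minimal extension, and (i) follows.

The functor in (ii) is faithful because $M^\natural$ embeds in
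$\jmath_*\jmath^*M^\natural$. Let $M_1$ and $M_2$ be admissible. A morphism
$\jmath^*M_1^\natural\to\jmath^*M_2^\natural$ gives a map
$M_1^\natural\to\jmath_*\jmath^*M_2^\natural$. The image of $M_1^\natural$ in
$(\jmath_*\jmath^*M_2^\natural)/M_2^\natural$ is supported on the boundary,
so it is zero. Hence the functor is full. Finally, every submodule of
$\jmath^*M^\natural$ is the restriction of its preimage in $M^\natural$. If
two submodules $\mathcal L_1,\mathcal L_2\subseteq M^\natural$ have the same
restriction, then both quotients $(\mathcal L_1+\mathcal L_2)/\mathcal L_i$
are supported on the boundary. Hence $\mathcal L_1=\mathcal L_2$. \qed

\subsection{Proof of Theorem \ref{sep}}\label{pf sep}
Let the good filtration be defined by generators $m_s$, and put
$E=\sum_sZm_s$. This space is finite dimensional. By Theorem \ref{min}(i), we
may view $M$ as a subspace of the finitely generated projective
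$\OO(G^\circ)$-module $\jmath^*M^\natural$. Lemma \ref{estimate} gives a
constant $c$ such that
\[
F_nM\subseteq F_{n+c}\OO(G^\circ)\cdot E'\qquad\text{for all }n .
\]

Let $\varphi:\jmath^*M^\natural\to\OO(G^\circ)$ be any
$\OO(G^\circ)$-linear map. Since $E'$ is finite dimensional, we have
$\varphi(E')\subseteq F_{c'}\OO(G^\circ)$ for some $c'$. Hence
$\varphi(F_nM)\subseteq F_{n+c+c'}\OO(G^\circ)$ for all $n$. By
\eqref{Osep}, the map $\varphi$ vanishes on $\bigcap_nF_nM$. Linear
functionals separate the elements of a projective module, so
$\bigcap_nF_nM=0$.

This intersection is the kernel of $M\to\widehat M$. If $\gr M=0$, it is all
of $M$. \qed

\begin{proof}[Proof of Corollary \ref{simple}]
We use three facts from \cite{Gi} and \cite{Li}. First, $\gr\WW$ is the
Poisson algebra of functions on the universal centralizer $\mathfrak Z$. This
is a symplectic variety of dimension $2\rk G$ and a smooth group scheme over
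$\operatorname{Spec}(\gr Z)$. Second, for a finitely generated module $M$
with a good filtration, the support of $\gr M$ is coisotropic in
$\mathfrak Z$, by Gabber's theorem \cite{Ga}. Third, $\GG_\nu\ne0$.

The fiber $\mathfrak Z_0$ over the origin is the centralizer of a regular
nilpotent element. Since $G$ is adjoint, it is smooth and connected of
dimension $\rk G$. Equip $\GG_\nu$ with the quotient filtration. Then
$\gr\GG_\nu$ is a quotient of the domain $\OO(\mathfrak Z_0)$. Let
$L\subseteq\GG_\nu$ be a nonzero submodule. The induced filtration on $L$ is
separated by Theorem \ref{sep}, so $\gr L\ne0$. Hence the support of
$\gr(\GG_\nu/L)$ is a proper closed subset of $\mathfrak Z_0$. Being
coisotropic, it must be empty. By Theorem \ref{sep} again, $L=\GG_\nu$. The
statement about the connection follows from Theorem \ref{min}(ii).
\end{proof}

\section{Proof of Theorem \ref{sln}}\label{sec sln}

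In this section $G=SL_n$ and $\ft^*=\{x\in\C^n\mid\sum x_i=0\}$. Let
$\varepsilon_1,\dots,\varepsilon_n\in\X$ be the weights of the standard
representation, so the $l$-th coordinate of $\varepsilon_i$ is
$\delta_{il}-1/n$. Put $\varepsilon_I=\sum_{i\in I}\varepsilon_i$. For
$1\le a<n$, the weights of the fundamental representation $V_{\varpi_a}$ form
the single orbit $W\varpi_a=\{\varepsilon_I:|I|=a\}$. We abbreviate
$\Delta_a=\Delta_{\varpi_a}$.

\subsection{The lower bound}
Consider $n$ points, not necessarily distinct, in a real affine space. Call
an integer $a$ a \emph{cut} if some affine function is positive at exactly
$a$ of the points and negative at the others. The integers $0$ and $n$ are
always cuts.

\begin{Lemma}\label{cuts}
If the affine span of the $n$ points has dimension $s$, then consecutive cuts
differ by at most $\max(1,n-2s)$.
\end{Lemma}

\begin{proof}
We work in the affine span and use induction on $s$. The case $s=0$ is clear.
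For $s>0$, let $H$ be the hyperplane spanned by a facet of the convex hull.
Suppose that $H$ contains $n_0$ of the points, so that $n_0\geq s$ and
$c:=n-n_0\ge1$. Let $C$ be the set of cuts of the points in $H$. By
induction, consecutive elements of $C$ differ by at most
$\max(1,n-2s+2-c)$.

The remaining $c$ points lie on one side of $H$. Extending an affine function
from $H$, and adding a large positive or negative multiple of the equation of
$H$, we see that all elements of $C\cup(C+c)$ are cuts. If $c=1$, the gaps in
this union are at most $\max(1,n-2s)$. If $c\ge2$, the set $C$, resp.\ $C+c$,
runs from $0$ to $n_0$, resp.\ from $c$ to $n$, with gaps at most
$\max(1,n-2s)$. It remains to note that $c-n_0=n-2n_0\le n-2s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sln}{\rm(i)}]
Let $M$ be generated by vectors killed by $\fa$. Suppose that $M^\natural$
has a nonzero subquotient supported on the boundary. The product
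$\Delta_1\cdots\Delta_{n-1}$ acts on it locally nilpotently, so some
$\Delta_a$ acts on it with nonzero kernel. Taking the sections supported on
$\{\Delta_a=0\}$, we obtain a nonzero subquotient $L$ of $M$ such that
$L^\natural$ is supported on $\{\Delta_a=0\}$.

Let $Y$ be an irreducible component of the spectrum of a nonzero element of
$L$. It is stable under translation by $\C\Lambda_Y$, so Lemma
\ref{translates} gives $\rk\Lambda_Y\le\dim Y<n/2$. The vector space
$(\X/\Lambda_Y)\otimes\R$ therefore has dimension $s>n/2-1$, whence
$n-2s\le1$. The images of $\varepsilon_1,\dots,\varepsilon_n$ span this space
and sum to zero, so they span it affinely. By Lemma \ref{cuts}, the integer
$a$ is a cut for these points.

Thus there are a homomorphism $\xi:\X\to\R$ that vanishes on $\Lambda_Y$ and
a subset $I$ of size $a$ such that $\xi(\varepsilon_i)>\xi(\varepsilon_l)$
for all $i\in I$ and $l\notin I$. Then $\xi$ attains its maximum on
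$W\varpi_a$ only at $\varepsilon_I$, contrary to Theorem \ref{unc}(i). The
statement about distributions follows as in Section \ref{pf lines}.
\end{proof}

\subsection{Generalized minors as difference operators}
Ginzburg \cite{Gi} identified $\WW$, as a filtered algebra containing $Z$,
with the spherical subalgebra of the nil-Hecke algebra of $W\ltimes\X$; see
also \cite{BF}. The nil-Hecke algebra is generated by $\C[\ft^*]$, the group
$W\ltimes\X$, and the divided difference operators of the affine reflections.
We need the following consequence of this identification. There is an
embedding of $\WW$ into the algebra of $W$-invariant difference operators
\[
f(x)\ \mapsto\ \sum\nolimits_{\mu\in\X}c_\mu(x)\,f(x-\mu)
\]
with finitely many nonzero rational coefficients, such that:
\begin{itemize}
\item[(a)] an element $z\in Z$ acts as multiplication by $z(x)$, and $\WW$
preserves $\C[\ft^*]^W$;
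\item[(b)] the coefficients have poles only along the hyperplanes
$x_i-x_l=k$, where $i\ne l$ and $k\in\ZZ$;
\item[(c)] the coefficients of an element of $F_{2d}\WW$ have degree at most
$d$.
\end{itemize}
By (b), the algebra $\WW$ acts on the space $\mathcal F$ of all
complex-valued functions on the set
\[
\ft^*_\circ=\{x\in\ft^*\mid x_i-x_l\notin\ZZ\text{ for all }i\ne l\}.
\]

The operators in the next lemma are the familiar dual Toda Hamiltonians,
cf.\ \cite{Ba}. We derive the formula from (a)--(c) to fix the normalization.

\begin{Lemma}\label{pieri}
The element $\Delta_a\in\WW$ acts as a constant multiple of the operator
\begin{equation}\label{dual}
f(x)\ \mapsto\ \sum_{|I|=a}\
\frac{f(x-\varepsilon_I)}{\prod_{i\in I,\ l\notin I}(x_i-x_l)} .
\end{equation}
\end{Lemma}

\begin{proof}
Let $c_\mu$ be the coefficients of $\Delta_a$, and let $\delta_y\in\mathcal F$
be the indicator function of a very general point $y$. The spectrum of
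$\Delta_a\delta_y$ contains $y+\mu$ whenever $c_\mu\ne0$. On the other hand,
it lies in $Wy+W\varpi_a$, by Proposition \ref{tensor}(i) and \eqref{mult}.
Hence only the coefficients $c_I:=c_{\varepsilon_I}$ with $|I|=a$ can be
nonzero.

Put $q(x)=\sum x_i^2$ and $q_I(x)=q(x)-q(x-\varepsilon_I)$. Apply the
iterated commutators of $q\in Z$ with $\Delta_a$ to the constant function
$1$. By (a), the function $\sum_Ic_Iq_I^k$ is a polynomial for each $k\ge0$.
Consequently $c_I\prod_{J\ne I}(q_I-q_J)$ is a polynomial. The factor
\[
q_I-q_J=2\sum\nolimits_{i\in I}x_i-2\sum\nolimits_{i\in J}x_i
\]
vanishes on one of the hyperplanes in (b) only if $J$ is obtained from $I$ by
replacing one index $i\in I$ with an index $l\notin I$. In that case it
equals $2(x_i-x_l)$. Therefore $c_I\prod_{i\in I,\,l\notin I}(x_i-x_l)$ is a
polynomial.

The function $\Delta_a$ has weight $-2a(n-a)$. By (c), this polynomial is
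constant, and by $W$-invariance the constant is independent of $I$.
\end{proof}

\subsection{A module with small spectrum}
We now prove Theorem \ref{sln}(ii). Put $a=\lfloor n/2\rfloor$ and choose
$t_1,\dots,t_{a-1}\in\C$ pairwise incongruent modulo $\ZZ$. Let
$S\subseteq\ft^*$ be the set of points that have each of
$t_1,\dots,t_{a-1}$ among their coordinates. It is a $W$-stable union of
affine subspaces of dimension $n-a=\lceil n/2\rceil$, and $S\cap\ft^*_\circ$
is Zariski dense in $S$. Let $\fa\subset Z$ be the ideal of $S$, and let
$m\in\mathcal F$ be the indicator function of $S\cap\ft^*_\circ$. Then
$m\neq0$ and $\fa m=0$. It suffices to prove that $\Delta_am=0$, for then
$M=\WW m$ has the required properties.

Fix $x\in\ft^*_\circ$ such that $m(x-\varepsilon_I)\ne0$ for at least one $I$
of size $a$. For each $p$, exactly one of the numbers $x_i+a/n$ is congruent
to $t_p$ modulo $\ZZ$. Let $K$ be the set of the $a-1$ indices so obtained.
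The condition $x-\varepsilon_I\in S$ prescribes, for each $i\in K$, whether
$i$ belongs to $I$, and it imposes nothing else. So there is a subset
$J\subseteq K$ such that $m(x-\varepsilon_I)=1$ if $I\cap K=J$, and
$m(x-\varepsilon_I)=0$ otherwise.

Let $K'$ be the complement of $K$, and put
\[
k=|K'|=n-a+1,\qquad b=a-|J|,\qquad
A(z)=\prod_{p\in J}(x_p-z),\qquad A'(z)=\prod_{p\in K\setminus J}(z-x_p).
\]
Evaluate \eqref{dual} on $m$ at the point $x$, and multiply the result by the
nonzero number
\[
\prod_{p\in J,\ p'\in K\setminus J}(x_p-x_{p'})\ \cdot\
\prod_{i\in K'}A(x_i)A'(x_i).
\]
We obtain
\begin{equation}\label{sum}
\sum_{I'\subseteq K',\ |I'|=b}\
\frac{\prod_{i\in I'}A(x_i)\ \prod_{l\in K'\setminus I'}A'(x_l)}
{\prod_{i\in I',\ l\in K'\setminus I'}(x_i-x_l)} .
\end{equation}

Consider the $k$ polynomials
\[
z^sA(z)\quad(0\le s<b),\qquad z^sA'(z)\quad(0\le s<k-b),
\]
and form the $k\times k$ matrix of their values at the points $x_i$ with
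$i\in K'$. By Laplace expansion along the first $b$ rows, its determinant
equals, up to sign, the sum \eqref{sum} times the Vandermonde determinant of
these points. The polynomials in the first group have degree at most $a-1$,
and those in the second group have degree at most $k-2$. Since $2a\le n$, we
have $a-1\le k-2$. The $k$ polynomials thus lie in a space of dimension
$k-1$, so the determinant vanishes. The $x_i$ are distinct, hence
\eqref{sum} vanishes too. This shows that $\Delta_am=0$. \qed

\end{document}
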